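\documentclass[a4paper,reqno]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,enumerate}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vf}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Planar locus configurations and the Feigin--Johnston conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the configurations of real lines in the plane whose Calogero--Moser potential has trivial monodromy. We prove that they are the solutions of a nested system of Stieltjes equations, and that they coincide with the planar Baker--Akhiezer configurations. According to a conjecture of Feigin and Johnston, every line of multiplicity larger than one in such a configuration is an axis of symmetry. We show that this is equivalent to a non-divisibility property of Jacobi polynomials with half-integer parameters, which we study $p$-adically. We prove the conjecture when all multiplicities are at most $10$, and when no multiplicity is $1$. For large multiplicities we exclude every type of minimal counterexample but one, and this type is possible for at most $X^{1+o(1)}$ of the roughly $X^2/2$ pairs of leading multiplicities up to $X$. The conjecture remains open for those pairs.
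\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper we study the trivial monodromy conditions for the operators
\begin{equation}\label{eq:L}
L_\A=-\partial_\vf^2+u_\A(\vf),\qquad u_\A(\vf)=\sum_{j}\frac{m_j(m_j+1)}{\sin^2(\vf-\vf_j)} .
\end{equation}
Here $\A$ is a finite, possibly empty, \emph{configuration} of lines through the origin of $\mathbb R^2$, with distinct angles $\vf_j\in\mathbb R/\pi\mathbb Z$ and positive integer multiplicities $m_j$. We call $\A$ a \emph{real locus configuration} if all solutions of $L_\A y=Ey$ are meromorphic on $\mathbb C$, for every $E$. By \cite{CFV}, the planar Calogero--Moser operator $-\Delta+r^{-2}u_\A$ is then algebraically integrable, and it gives rise to wave equations which satisfy Huygens' principle.

We use the following terminology.
\begin{itemize}
\item A line of $\A$ is a \emph{mirror} if the reflection in it preserves $\A$, with multiplicities.
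\item $\A$ is \emph{Coxeter} if all its lines are mirrors, and \emph{coarsely Coxeter} if all its lines with $m_j>1$ are mirrors.
\item $|\A|=\sum_j m_j$. The \emph{derived configuration} $\A'$ is obtained by lowering every multiplicity by one and discarding the lines of multiplicity zero.
\end{itemize}
Muller \cite{Mu} constructed a coarsely Coxeter locus configuration for each admissible list of multiplicities. Feigin and Johnston \cite{FJ} proved that these admit a Baker--Akhiezer function in the sense of Chalykh and Veselov \cite{CV}, and conjectured that no other configuration in $\mathbb C^2$ does. By Corollary \ref{cor:BA} below, their conjecture is equivalent to the following one.

\begin{conjecture}
Every real locus configuration in the plane is coarsely Coxeter.
\end{conjecture}

A counterexample $\A$ is called \emph{minimal} if $\A'$ is not a counterexample. We shall see that repeated derivation turns any counterexample into a minimal one.

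\subsection{Main results and plan of the paper}
We do not prove the Conjecture in full. We reduce it to an arithmetic statement, and we prove that statement outside an explicit sparse set of parameters.

\subsubsection*{Sections \ref{sec:prelim} and \ref{sec:real}. The structure of real locus configurations}
After some preliminaries on Darboux transformations, we prove in Theorem \ref{thm:structure} that $\A$ is a real locus configuration if and only if
\begin{equation}\label{eq:nested}
\sum_{l\neq j}\max(m_l-s,0)\cot(\vf_j-\vf_l)=0\qquad\text{for all } j\text{ and all integers } 0\le s<m_j .
\end{equation}
As a consequence, the Conjecture holds if no line has multiplicity one (Corollary \ref{cor:nosimple}).

\subsubsection*{Section \ref{sec:jacobi}. Minimal counterexamples}
The lines of multiplicity at least $3$ of a minimal counterexample are equally spaced, and their multiplicities alternate between two values $M\ge\widetilde M\geq 3$. Between two consecutive ones there is a fixed number $n$ of lines of multiplicity $2$. In Theorem \ref{thm:jacobi} we prove that such a counterexample exists exactly when the Jacobi polynomial $P_n^{(M-1/2-1,\,\widetilde M-1/2-1)}$ divides one of higher degree with the same parameters. Here $n\geq1$, and $n\ge2$ if $M=\widetilde M$.

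\subsubsection*{Sections \ref{sec:padic} and \ref{sec:class}. Arithmetic obstructions and classification}
A common zero of two Jacobi polynomials is a triple zero of their Wronskian. We show that, $p$-adically, the Wronskian has too few zeros near a singular point of the Jacobi equation. This yields our two classification results.
\begin{itemize}
\item (Theorem \ref{thm:small}) The Conjecture holds if all multiplicities are at most $10$. In any real locus configuration with largest multiplicity $M$, every line of multiplicity at least $\max(2,M-8)$ is a mirror.
\item (Theorem \ref{thm:large}) A minimal counterexample with $M$ sufficiently large must have $n=1$, $\widetilde M<M$ and
$$\gcd(2M-1,2\widetilde M-1)\ge M^{1-o(1)}.$$
Hence at most $X^{1+o(1)}$ pairs $\widetilde M\le M\le X$ can occur.
\end{itemize}

\subsection{Discussion of the literature on planar locus configurations}
Berest and Lutsenko \cite{BL} constructed Huygens potentials from Wronskians of trigonometric functions. Chalykh, Feigin and Veselov \cite{CFV} proved that this construction gives all \emph{complex} planar locus configurations; their theorem is our starting point. It does not say when the zeros of the Wronskian are real. Muller \cite{Mu} proved that a real locus configuration is determined, up to rotation, by its cyclic list of multiplicities, and he found the coarsely Coxeter examples. Feigin and Johnston \cite{FJ} described these examples through hypergeometric equations and Darboux transformations. They proved their conjecture when \emph{at most one line} has multiplicity larger than one. To our knowledge this was the only general result in its direction, apart from the case of equal multiplicities \cite{CSV}.

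Newton polygons are a classical tool for the arithmetic of orthogonal polynomials. Deng \cite{Deng} recently used $2$-adic Newton polygons to prove Stieltjes' conjecture on common zeros of Legendre polynomials. Nguyen-Dang \cite{ND} proved that, for fixed distinct non-negative integer parameters, only finitely many pairs of Jacobi polynomials have a common zero. We do not use these results: our parameters are half-integers, and our estimates must be uniform in them. We also use a classical argument of Erd\H{o}s \cite{Er} on prime factors of consecutive integers, and a numerical result on the same subject \cite{EE,BB}.

\section{Preliminaries on Darboux transformations}\label{sec:prelim}
Let $\A$ be a real locus configuration. A non-zero solution of $L_\A y=Ey$ has order $-m_j$ or $m_j+1$ at $\vf_j$, and the solution of order $m_j+1$ is unique up to a scalar. We say that $y$ \emph{vanishes on $\A$} if it has order $m_j+1$ at every $\vf_j$.

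Write $W(f,g)=fg'-f'g$. If $L\chi=E\chi$, the Darboux transformation $y\mapsto W(\chi,y)/\chi$ maps the solutions of $Ly=E'y$ to those of $(L-2(\log\chi)'')y=E'y$. For $E'\ne E$ it is a bijection, and it multiplies Wronskians by $E'-E$. It preserves trivial monodromy.

\begin{theorem}[{\cite[Theorem 4.3]{CFV}}]\label{thm:CFV}
For every planar locus configuration there are integers $0<k_1<\dots<k_N$ and numbers $\theta_s\in\mathbb C$ such that
$$u_\A=-2\big(\log W[\chi_1,\dots,\chi_N]\big)'',\qquad \chi_s=\cos(k_s\vf+\theta_s).$$
\end{theorem}

We fix such data and put $\kappa=k_N$, with $\kappa=0$ if $\A$ is empty. Let $D_N$ be the monic operator of order $N$ with kernel $\langle\chi_1,\dots,\chi_N\rangle$. It is a composition of $N$ Darboux transformations, and $L_\A D_N=-D_N\partial_\vf^2$. Set
$$\psi_k(\vf)=D_Ne^{\ii k\vf}=e^{\ii k\vf}P(k,\vf),\qquad z=e^{2\ii\vf}.$$
The function $P$ is a polynomial in $k$ with leading term $(\ii k)^N$, and it is rational in $z$. Moreover
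\begin{gather}
P|_{z=0}=\ii^N\prod_s(k+k_s),\qquad P|_{z=\infty}=\ii^N\prod_s(k-k_s),\label{eq:ends}\\
W(\psi_{-k},\psi_k)=2\ii k\prod_s(k^2-k_s^2).\label{eq:wr}
\end{gather}

\begin{lemma}\label{lem:zeros}
Let $\A$ be a real locus configuration.
\begin{enumerate}[(i)]
\item For real $k$ we have $\psi_{-k}(\vf)=\overline{\psi_k(\bar\vf)}$.
\item For real $k>\kappa$, the rational function $P(k,\cdot)$ of $z$ has a pole of order exactly $m_j$ at $e^{2\ii\vf_j}$. It has $|\A|$ zeros, and all of them lie in $1<|z|<\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For non-integer $k$ both sides are solutions with the same Floquet multiplier. Hence $\overline{P(k,\bar\vf)}=c(k)P(-k,\vf)$ with $c$ rational. No exponential lies in $\ker D_N$, so $P$ has no factor depending on $k$ alone. Thus $c$ is constant, and the leading terms give $c=1$.

(ii) By (i) and \eqref{eq:wr}, $\psi_k$ does not vanish at any real point, including the points $\vf_j$. This gives the orders of the poles. By \eqref{eq:ends} there are then $|\A|$ zeros in $\mathbb C^\times$. They depend continuously on $k>\kappa$ and avoid the unit circle, so it is enough to locate them for large $k$.

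The coefficient of $\partial^{N-s}$ in $D_N$ has poles of order at most $s$. Therefore, as $k\to\infty$, the function $(\ii k)^{-N}P(k,\vf_j+x/k)$ converges locally uniformly on $\mathbb C^\times$ to a polynomial in $1/x$ with constant term $1$. Let $h(x)$ be this polynomial times $e^{\ii x}$. Then
$$-h''+m_j(m_j+1)x^{-2}h=h .$$
Since $W(\bar h,h)=2\ii$, the function $h$ has a pole of order $m_j$ at $0$. So it has $m_j$ zeros, and none is real.

Suppose that $h(x_0)=0$ with $\operatorname{Im}x_0>0$. Then $s\mapsto h(sx_0)$ is a decaying Dirichlet eigenfunction on $[1,\infty)$ of the positive operator $-\partial_s^2+m_j(m_j+1)s^{-2}$, with eigenvalue $x_0^2$. Hence $x_0^2>0$, which is absurd. By Hurwitz's theorem, for large $k$ the function $\psi_k$ has $m_j$ zeros near $\vf_j$ in the lower half-plane. These account for all the zeros.
\end{proof}

\section{Real locus configurations}\label{sec:real}
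For a configuration $\A$ we put $\chi_\A=\prod_j\sin^{m_j}(\vf-\vf_j)$.

\subsection{Eigenfunctions with real zeros}
\begin{lemma}\label{lem:count}
Let $\B$ be a real locus configuration, let $k>\kappa$ be an integer, and let $\chi\ne0$ be a real solution of $L_\B\chi=k^2\chi$. Then all zeros of $\chi$ are real if and only if $\chi$ vanishes on $\B$. In this case $\chi$ is a multiple of $\chi_\A$, where $\A$ is a real locus configuration with $\A'=\B$ and $|\A|=k$, and $u_\A=u_\B-2(\log\chi)''$.
\end{lemma}
\begin{proof}
Let $\vf_j,m_j$ refer to $\B$, and put
$$\rho=\psi_k/\psi_{-k}=z^kP(k,\cdot)/P(-k,\cdot).$$
By Lemma \ref{lem:zeros}, $\rho$ is a rational function of $z$ of degree $k+|\B|$. It maps the unit circle to itself with winding number $k-|\B|$. For real $\vf$ we have $\rho'/\rho=W(\psi_{-k},\psi_k)/|\psi_k|^2$. By \eqref{eq:wr}, $\arg\rho$ is thus strictly increasing, and $\rho'$ vanishes on the circle only at the points $\vf_j$, to order $2m_j$.

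Up to a constant, $\chi=\psi_{-k}(\rho-\omega)$ with $|\omega|=1$. The equation $\rho=\omega$ has $k-|\B|$ distinct solutions on the circle. Counted with multiplicity, it therefore has
$$2|\B|-2\sum_{j:\ \rho(\vf_j)=\omega}m_j$$
solutions off the circle, and these are the non-real zeros of $\chi$. Since $\chi$ vanishes at $\vf_j$ exactly when $\rho(\vf_j)=\omega$, the first claim follows.

If $\chi$ vanishes on $\B$, it is entire, and by \eqref{eq:ends} it is a trigonometric polynomial of degree $k$. Its zeros are real. They have order $m_j+1$ at $\vf_j$ and are simple elsewhere. So $\chi$ is a multiple of $\chi_\A$ with $\A'=\B$ and $|\A|=k$. Finally $u_\B-2(\log\chi_\A)''=u_\A$, and this potential has trivial monodromy.
\end{proof}

\subsection{The nested Stieltjes equations}
\begin{theorem}\label{thm:structure}
A non-empty configuration $\A$ is a real locus configuration if and only if $\A'$ is one and $L_{\A'}\chi_\A=|\A|^2\chi_\A$. Equivalently, $\A$ satisfies \eqref{eq:nested}. In this case $\kappa=|\A|$.
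\end{theorem}
\begin{proof}
Let $\A$ be a real locus configuration. Write $D_N=(\partial-\chi'/\chi)D_{N-1}$ with $\chi=D_{N-1}\chi_N$. Then $\chi$ is an eigenfunction, with eigenvalue $\kappa^2$, for the potential
$$\tilde u=-2\big(\log W[\chi_1,\dots,\chi_{N-1}]\big)''=u_\A+2(\log\chi)''.$$
We have $\psi_{\pm\kappa}=W(\chi,D_{N-1}e^{\pm\ii\kappa\vf})/\chi$, so both functions are non-zero constant multiples of $1/\chi$. By Lemma \ref{lem:zeros}(i), $\chi$ is real up to a constant factor.

Letting $k\downarrow\kappa$ in Lemma \ref{lem:zeros}(ii), we see that $\psi_\kappa$ has no zeros in the upper half-plane. By reality it has none in the lower half-plane either. Its poles are real too. Thus all zeros and poles of $\chi$ are real, and so are the poles of $\tilde u$. Hence $\tilde u=u_\B$ for a real locus configuration $\B$, with data $k_1<\dots<k_{N-1}<\kappa$. Lemma \ref{lem:count} now gives $\B=\A'$, $\kappa=|\A|$, and $\chi$ proportional to $\chi_\A$.

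The converse follows by a Darboux transformation. For the equivalence with \eqref{eq:nested}, compare principal parts and limits at $\pm\ii\infty$ to get
$$\frac{\chi_\A''}{\chi_\A}=u_{\A'}-|\A|^2+2\sum_jm_j\Big(\sum_{l\ne j}m_l\cot(\vf_j-\vf_l)\Big)\cot(\vf-\vf_j).$$
So $L_{\A'}\chi_\A=|\A|^2\chi_\A$ is the case $s=0$ of \eqref{eq:nested}. The other cases follow by induction.
\end{proof}

\begin{corollary}\label{cor:BA}
Up to a complex rotation, the configurations in $\mathbb C^2$ which admit a Baker--Akhiezer function are exactly the real locus configurations.
\end{corollary}
\begin{proof}
We allow complex angles. By \cite{CSV,CFV} (see \cite[Sections 1 and 2]{FJ}), the Baker--Akhiezer function exists if and only if $L_\A$ has trivial monodromy and
\begin{equation}\label{eq:BA}
\sum_{l\ne j}m_l\cot^{2s-1}(\vf_j-\vf_l)=0,\qquad 1\le s\le m_j .
\end{equation}
With $z_l=e^{2\ii\vf_l}$, the case $s=1$ implies
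$$\sum_{l\ne j}m_l\frac{|z_j|^2-|z_l|^2}{|z_j-z_l|^2}=0 .$$
Taking $|z_j|$ maximal, we see that all $|z_l|$ are equal. So the configuration is real after a rotation.

Conversely, let $\A$ be a real locus configuration, and let $x=\vf-\vf_j$. By the trivial monodromy criterion of \cite{DG}, the Laurent series of $u_{\A'}$ has no odd power of $x$ below $x^{2m_j-1}$. The Frobenius recursion then shows that $\chi_\A/x^{m_j}$ has no odd power below $x^{2m_j+1}$. Hence the derivatives of $\sum_{l\ne j}m_l\cot(\vf-\vf_l)$ of orders $0,2,\dots,2m_j-2$ vanish at $\vf_j$. This is equivalent to \eqref{eq:BA}.
\end{proof}

\begin{corollary}\label{cor:nosimple}
A real locus configuration with no line of multiplicity one is Coxeter.
\end{corollary}
\begin{proof}
Let $Q$ be the number of lines. Subtracting the cases $s=0$ and $s=1$ of \eqref{eq:nested}, we get $\sum_{l\ne j}\cot(\vf_j-\vf_l)=0$ for all $j$. Then $\prod_j\sin(\vf-\vf_j)$ is an eigenfunction of $-\partial_\vf^2$, so the lines are equally spaced. The case $s=0$ is now a convolution equation on $\mathbb Z/Q\mathbb Z$. The Fourier coefficients of its kernel are
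$$\sum_{l=1}^{Q-1}\cot(\pi l/Q)\,e^{2\pi\ii lr/Q}=\ii(Q-2r),\qquad 0<r<Q .$$
So $m_j$ contains only the frequencies $0$ and $Q/2$, and $m_{j+2}=m_j$.
\end{proof}

\begin{corollary}\label{cor:mirror}
Let $\A$ be a real locus configuration. Every mirror of $\A'$ is a mirror of $\A$. In particular, $\A$ is coarsely Coxeter if and only if $\A'$ is Coxeter.
\end{corollary}
\begin{proof}
The reflection in a mirror of $\A'$ preserves $L_{\A'}$. Up to a scalar, $\chi_\A$ is the only solution with eigenvalue $|\A|^2$ that vanishes at this mirror. So the reflection maps $\chi_\A$ to $\pm\chi_\A$. The second claim follows, since the lines of $\A'$ are the lines of $\A$ with $m_j>1$.
\end{proof}

\section{Minimal counterexamples and Jacobi polynomials}\label{sec:jacobi}
For integers $\mu,\nu\ge2$ we put
$$a=\mu+\tfrac12,\qquad b=\nu+\tfrac12,\qquad t=a+b,\qquad\lambda_n=n(n+t-1),$$
and we define
\begin{equation}\label{eq:F}
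F_n(x)={}_2F_1(-n,n+t-1;a;x)=\sum_{j=0}^n(-1)^j\binom nj\frac{(n+t-1)_j}{(a)_j}\,x^j .
\end{equation}
This is a multiple of the Jacobi polynomial $P_n^{(a-1,b-1)}(1-2x)$. It has $n$ simple zeros in $(0,1)$, and it satisfies
\begin{equation}\label{eq:ode}
\big(x^a(1-x)^bF_n'\big)'=-\lambda_n\,x^{a-1}(1-x)^{b-1}F_n .
\end{equation}
The substitution $x\mapsto1-x$ exchanges $a$ and $b$, up to a constant factor.

\begin{theorem}\label{thm:jacobi}
A minimal counterexample with parameters $M\ge\widetilde M$ and $n$ exists if and only if, for $\mu=M-1$ and $\nu=\widetilde M-1$, we have
\begin{equation}\label{eq:div}
\mu\ge\nu\ge2,\qquad n\ge1\ \ (n\ge2\text{ if }\mu=\nu),\qquad F_n\mid F_{n'}\ \text{ for some } n'>n .
\end{equation}
Every minimal counterexample has such parameters.
\end{theorem}
\begin{proof}
By Corollary \ref{cor:mirror}, a real locus configuration $\A$ is a minimal counterexample if and only if $\A''$ is Coxeter and $\A'$ is not. If $\A''$ is empty, then $\chi_{\A'}$ is a sine function and $\A'$ is Coxeter. So $\A''$ is non-empty.

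After a rotation, $\A''$ consists of the $Q$ lines $\vf=\pi j/Q$. Their multiplicities alternate between $\mu-1\ge\nu-1\ge1$, and $Q$ is even if $\mu>\nu$. With $\theta=Q\vf/2$,
$$L_{\A''}=\frac{Q^2}{4}\Big(-\partial_\theta^2+\frac{\mu(\mu-1)}{\sin^2\theta}+\frac{\nu(\nu-1)}{\cos^2\theta}\Big).$$
The solutions which vanish at both $\theta=0$ and $\theta=\pi/2$ are the multiples of
$$y_n=\sin^\mu\theta\,\cos^\nu\theta\,F_n(\sin^2\theta),\qquad n\ge0 .$$
The eigenvalue of $y_n$ is the square of the integer $\frac Q2(2n+\mu+\nu)$.

By Theorem \ref{thm:structure} and Lemma \ref{lem:count}, the possible configurations $\A'$ are exactly the zero divisors of the functions $y_n$. Such a divisor has $n$ simple lines between consecutive lines of multiplicities $\mu$ and $\nu$. It is Coxeter if and only if $n=0$, or $n=1$ and $\mu=\nu$.

For the same reason, the possible $\A$ correspond to the real solutions for $L_{\A'}$ which vanish on $\A'$ and have eigenvalue $k^2$, with $k>|\A'|$ an integer. Each solution with such an eigenvalue has the form $W(y_n,y)/y_n$, where $y$ is a solution for $L_{\A''}$. If $y$ has a pole at a line of $\A''$, then $W(y_n,y)$ is finite and non-zero there, and the quotient has a pole. So $y$ is a multiple of $y_{n'}$ with $n'>n$, and in this case the quotient vanishes at the lines of $\A''$. At a simple zero of $y_n$, the quotient has no pole, and therefore vanishes, exactly when $y_{n'}$ vanishes. Thus $\A$ exists if and only if $F_n\mid F_{n'}$ for some $n'>n$.
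\end{proof}

\begin{remark}
A direct computation shows that, for real $a,b>0$, $F_1$ divides $F_4$ if and only if $ab(t+30)=6t^2$. This holds for instance at $(a,b)=(114/7,19/7)$. A proof of the Conjecture must therefore use the integrality of the multiplicities.
\end{remark}

\section{Arithmetic conditions for divisibility}\label{sec:padic}
In this section $a,b\in\{\frac52,\frac72,\dots\}$ are arbitrary, and we assume that $F=F_n$ divides $G=F_{n'}$, with $n'>n\ge1$. We write $f_j,g_j$ for their coefficients. Let $D$ be the least common denominator of the $f_j$. By \eqref{eq:F}, $D$ is odd.

\subsection{The triple zeros of the Wronskian}
Define two power series with rational coefficients by
$$H=(1-x)^{b-1}FG=\sum_{j\ge0}h_jx^j,\qquad I=\sum_{j\ge0}\frac{h_j}{a+j}\,x^j .$$

\begin{lemma}\label{lem:triple}
There is a polynomial $S\in\mathbb Q[x]$ such that $I=(1-x)^bF^3S$.
\end{lemma}
\begin{proof}
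By \eqref{eq:ode},
$$\big(x^a(1-x)^bW(F,G)\big)'=(\lambda_n-\lambda_{n'})\,x^{a-1}H .$$
Integrating from $0$, we get $(1-x)^bW(F,G)=(\lambda_n-\lambda_{n'})I$. At a zero of $F$, the polynomial $W(F,G)$ vanishes and $H$ has a double zero. By the displayed identity, $W(F,G)$ has a triple zero there.
\end{proof}

Fix an odd prime $p$, let $v$ be the $p$-adic valuation, and put
$$d=v(D),\qquad w_0=0,\qquad w_j=\max_{0\le r<j}v(a+r)\le\log_p(2a+2j).$$
The integer $(n+t-1)_j$ is divisible by $j!$. Counting multiples of each power of $p$, we get $v((a)_j)\le v(j!)+w_j$. Also $(1-x)^{b-1}$ and $(1-x)^b$ are units of $\mathbb Z_p[[x]]$. Hence
\begin{equation}\label{eq:val}
v(f_j)\ge-w_j,\qquad v(g_j)\ge-w_j,\qquad v(h_j)\ge-\min(d,w_j)-w_j .
\end{equation}
For a series $R=\sum r_jx^j$ which converges in the open $p$-adic unit disc, and for $\delta>0$, let
$$\|R\|_\delta=\max_j\big(-v(r_j)-j\delta\big),$$
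and let $Z_\delta(R)$ be the largest index at which the maximum is attained. By Gauss's lemma, both quantities are additive on products. Both vanish on units of $\mathbb Z_p[[x]]$.

\begin{lemma}\label{lem:crit}
Suppose that $Z_\delta(F)\ge c\geq1$. Then there is $j\ge3c$ such that
\begin{equation}\label{eq:crit}
j\delta+v(a)\le\min(d,w_j)+w_j+v(a+j).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:triple}, $j=Z_\delta(I)$ is at least $3c$. Comparing the $j$-th term of $I$ with its constant term $1/a$, we get $-v(h_j)+v(a+j)-j\delta\ge v(a)$. Now use \eqref{eq:val}.
\end{proof}

\subsection{Large primes}
\begin{proposition}\label{prop:large}
Let $p\ge2a$ be a prime, and write $p=2a+2i$. Then $p$ divides
$$\prod_{r=0}^i(n-r)(n+t-1+r).$$
The same holds with $b$ in place of $a$. In particular, if $2b$ is prime then it divides $\lambda_n$.
\end{proposition}
\begin{proof}
Suppose not, and put $c=i+1$, so that $c\le(p-3)/2$. By \eqref{eq:F}, $v(f_c)=-1$ and $v(f_j)\ge0$ for $j<c$. So $Z_{1/c}(F)\ge c$. Lemma \ref{lem:crit} gives $j\ge3c$ with
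$$j/c\le2w_j+v(a+j).$$
If $j<i+p$, the right-hand side equals $2$, which is impossible. So $j\ge i+p$, and $j/c\le3w$ with $w=w_{j+1}$.

If $w=1$, this contradicts $j\ge i+p=3i+2a>3c$. If $w\ge2$, then $2a+2j\ge p^w$. Since $p\ge5$, we get $j/c\ge(p^w-p)/(p-3)>3w$, again a contradiction. The statement for $b$ follows by $x\mapsto1-x$.
\end{proof}

\begin{corollary}\label{cor:runs}
Let $a\ge b$. No prime $p\ge2a$ divides any of the integers
\begin{gather}
n+s,\qquad 1\le s\le t-2,\label{eq:run1}\\
2n+s,\qquad s\text{ odd},\quad 2b\le s\le2a-2 .\label{eq:run2}
\end{gather}
\end{corollary}
\begin{proof}
By Proposition \ref{prop:large}, $n\equiv r$ or $n\equiv1-t-r\pmod p$, for some $0\le r\le i$. If $p$ divides \eqref{eq:run1}, it divides $s+r$ or $t-1+r-s$. If $p$ divides \eqref{eq:run2}, it divides $2r+s$ or $2t-2+2r-s$. In each case these integers lie strictly between $0$ and $2a+2i=p$.
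\end{proof}

\subsection{The size of the denominator}
\begin{proposition}\label{prop:denominator}
Let $n\le a$, and put $Y=n\log(4a)$. Then $\log D\le C_0\,Y/\log Y$, with $C_0$ an absolute constant.
\end{proposition}
\begin{proof}
Let $p$ be a prime dividing $D$. Choose $i<n$ with $v(a+i)=w_n\ge d\geq 1$. Then $p<4a$. We put
$$c=i+1,\qquad \ell=\log_p(4a)>1,\qquad J=\lceil25n\ell\rceil,\qquad\eta=\lfloor\log_pJ\rfloor ,$$
and we claim that
\begin{equation}\label{eq:claim}
d\le9\eta .
\end{equation}
This is clear if $w_n\le\eta$. So we assume $w_n>\eta$, which implies
\begin{equation}\label{eq:noise}
v(a+j)=v(j-i)\le\eta\qquad\text{for }0\le j\le J,\ j\ne i .
\end{equation}

\emph{Step 1: the coefficients of index $j\le J$.}
For $j<c$ we have $v(f_j)\ge-\eta$, by \eqref{eq:val} and \eqref{eq:noise}. For $c\le j\le J$,
$$\frac{f_j}{f_c}=\pm\prod_{r=c}^{j-1}\frac{(n-r)(n+t-1+r)}{(r+1)(a+r)} .$$
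Put $s=j-c$. The numerator is divisible by $(s!)^2$. By \eqref{eq:noise}, $\prod(a+r)$ has valuation $v(s!)$. Finally $\prod(r+1)=s!\binom jc$, and $v\big(\binom jc\big)\le\eta$. Hence $v(f_j)\ge v(f_c)-\eta$. The same two bounds hold for $G$.

Put $e=-v(f_c)$ and $\tilde e=-v(g_c)$. Then $d\le\max(e,0)+\eta$, so we may assume $e\ge1$. Let
$$\delta_1=e/c,\qquad\delta_0=\delta_1/2\ge1/(2n).$$

\emph{Step 2: the coefficients of index $j\ge J$.}
Write $j=25n\ell y$ with $y\ge1$. Using $n\le a$, $\ell\le4a$ and $y\le p^{y-1}$, we find
$$2a+2j\le2aj\le(4a)^4p^{y-1}.$$
Therefore $3\log_p(2a+2j)\le12\ell y<j\delta_0$. By \eqref{eq:val}, for $\delta\ge\delta_0$ the terms of index $j\ge J$ give negative values in the definition of $\|F\|_\delta$, $\|G\|_\delta$ and $\|I\|_\delta$. The constant terms give non-negative values, so these indices play no role. Together with Step 1, this gives for $\delta\ge\delta_0$
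\begin{equation}\label{eq:norms}
0\le\|F\|_\delta-\max(0,e-c\delta)\le\eta,\qquad0\le\|G\|_\delta-\max(0,\tilde e-c\delta)\le\eta .
\end{equation}

\emph{Step 3: comparison of the two radii.}
Let $\Delta(R)=\|R\|_{\delta_0}-\|R\|_{\delta_1}$. This quantity is non-negative and additive on products. By \eqref{eq:norms},
$$\Delta(F)\ge e/2-\eta,\qquad\Delta(G)\le e/2+\eta .$$
The maximum which defines $\|I\|_{\delta_0}$ is attained at some $j<J$.
\begin{itemize}
\item If $j=i$, then $\Delta(I)\le i(\delta_1-\delta_0)\le e/2$.
\item If $j\ne i$, then $\|I\|_{\delta_0}\le\|H\|_{\delta_0}+\eta$ by \eqref{eq:noise}. Since $\|I\|_{\delta_1}\ge\|H\|_{\delta_1}$, we get $\Delta(I)\le\Delta(F)+\Delta(G)+\eta$.
\end{itemize}
In both cases $\Delta(I)\le\Delta(F)+e/2+2\eta$. On the other hand, Lemma \ref{lem:triple} gives $\Delta(I)\ge3\Delta(F)$. Hence $e-2\eta\le e/2+2\eta$, that is, $e\le8\eta$. This proves \eqref{eq:claim}.

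\emph{Step 4: summation over $p$.}
Since $d\ge1$, \eqref{eq:claim} implies $p\le J\le26Y/\log p$. By Chebyshev's bound, $O(Y/\log^2Y)$ primes satisfy this inequality. Each of them contributes at most $9\log J\le9\log(26Y)$ to $\log D$.
\end{proof}

The next bound does not use the assumption $F\mid G$.

\begin{lemma}\label{lem:disc}
If $a\ge b$ and $2\le n\le a$, then $D\ge(a/12n)^{n/4}$.
\end{lemma}
\begin{proof}
The polynomial $Dx^nF(1/x)$ has integer coefficients, leading coefficient $D$, and distinct real zeros $\xi_1,\dots,\xi_n$. Its discriminant is a non-zero integer, so
$$D^{2n-2}\prod_{j<l}(\xi_j-\xi_l)^2\ge1 .$$
By \eqref{eq:F}, the mean of the $\binom n2$ factors is
$$V=\frac{(n-1)f_1^2-2nf_2}{\binom n2}=\frac{2\lambda_n(n+b-1)}{a^2(a+1)}\le\frac{12n}{a}.$$
The inequality of arithmetic and geometric means gives $D\ge V^{-n/4}$.
\end{proof}

\section{Classification results}\label{sec:class}

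\subsection{Small multiplicities}
\begin{theorem}\label{thm:small}
A real locus configuration whose multiplicities are at most $10$ is coarsely Coxeter. In any real locus configuration with largest multiplicity $M$, every line of multiplicity at least $\max(2,M-8)$ is a mirror.
\end{theorem}
\begin{proof}
The second claim follows from the first: derive the configuration $\max(0,M-10)$ times, and use Corollary \ref{cor:mirror}. By Theorem \ref{thm:jacobi}, it remains to exclude \eqref{eq:div} for $\mu\le9$.

We use the following known fact \cite{EE,BB}. Among any $r$ consecutive integers larger than $K$, one has a prime factor larger than $K$, where $r=3$ for $K=4$, $r=4$ for $5\le K\le12$, and $r=6$ for $13\le K\le18$.

The list \eqref{eq:run1} consists of $\mu+\nu-1\ge\mu+1$ consecutive integers. Taking $K=2\mu$ and using Corollary \ref{cor:runs}, we get $n+1\le2\mu$. Let $q$ be the least prime larger than $2\mu$. Since \eqref{eq:run1} cannot contain $q$, we have
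$$n\le q-\mu-\nu .$$
Moreover, by \eqref{eq:run2}, there is no prime larger than $2\mu$ in $[2n+2\nu+1,\,2n+2\mu-1]$. For $\mu\le9$ these conditions leave sixteen triples $(\mu,\nu,n)$. Ten of them are
\begin{gather*}
(3,2,2),\ (4,2,1),\ (4,3,1),\ (4,3,4),\ (6,5,2),\\
(7,3,1),\ (7,5,1),\ (7,6,1),\ (7,6,4),\ (9,8,2).
\end{gather*}
In each of these, $2b=2\nu+1$ is a prime which does not divide $\lambda_n=n(n+\mu+\nu)$. They are excluded by Proposition \ref{prop:large}. The other six are as follows.
$$
\begin{array}{c|l|c|c}
(\mu,\nu,n)&F_n&2a&p\\\hline
(4,4,2)&1-\frac{40}9x(1-x)&9&3\\[2pt]
(4,4,3)&(1-2x)\big(1-\frac{16}3x(1-x)\big)&9&3\\[2pt]
(7,2,1)&1-\frac43x&15&3\\[2pt]
(7,4,1)&1-\frac85x&15&5\\[2pt]
(7,7,2)&1-\frac{64}{15}x(1-x)&15&5\\[2pt]
(7,7,3)&(1-2x)\big(1-\frac{24}5x(1-x)\big)&15&5
\end{array}
$$
For the indicated prime, $\delta=-v(f_1)$ equals $d$ and is at least $1$, and $Z_\delta(F)\ge1$. So Lemma \ref{lem:crit} provides $j\ge3$ with
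$$j-1+v(a)\le w_j+v(a+j).$$
The right-hand side is at most $2\log_p(2a+2j)$. We check that the inequality fails in each case.
\begin{itemize}
\item $2a=9$, $p=3$. The left-hand side is $j+1$. The right-hand side is at most $3$ for $j\le8$, and $2\log_3(9+2j)<j+1$ for $j\ge9$.
\item $2a=15$, $p=3$. The left-hand side is $j$. The right-hand side is at most $2$ for $j\le5$, it equals $4$ for $j=6$, and $2\log_3(15+2j)<j$ for $j\ge7$.
\item $2a=15$, $p=5$. The left-hand side is $j$. The right-hand side equals $1$ for $j=3,4$, and $2\log_5(15+2j)<j$ for $j\ge5$.\qedhere
\end{itemize}
\end{proof}

\subsection{Large multiplicities}
\begin{theorem}\label{thm:large}
There are effectively computable constants $M_0$ and $C$ such that every minimal counterexample with $M>M_0$ satisfies $n=1$, $\widetilde M<M$ and
\begin{equation}\label{eq:gcd}
\frac{2M-1}{\gcd(2M-1,\,2\widetilde M-1)}\le\exp\Big(\frac{C\log M}{\log\log M}\Big).
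\end{equation}
In particular, at most $X^{1+o(1)}$ pairs $\widetilde M\le M\le X$ belong to a minimal counterexample. For large $M$, none does if $\widetilde M=M$ or if $2M-1$ is prime.
\end{theorem}
\begin{proof}
Assume \eqref{eq:div}, with $a=M-\frac12$ large. We first suppose that $n\ge2$.

\emph{Step 1: $n\ge\varepsilon a$ for an absolute constant $0<\varepsilon\le1$.}
We may assume $n\le a$. Proposition \ref{prop:denominator} and Lemma \ref{lem:disc} give
$$\log\frac a{12n}\le\frac{4C_0\log(4a)}{\log\big(n\log(4a)\big)} .$$
If $n\le\sqrt a$, the left-hand side is at least $\frac12\log a-\log12$ and the right-hand side is $o(\log a)$, which is impossible. If $n>\sqrt a$, the right-hand side is bounded, and the claim follows.

\emph{Step 2: $n=O(a)$.}
Let $T=t-2$, so that $a<T<2a$. By Corollary \ref{cor:runs}, all prime factors of $n+1,\dots,n+T$ are smaller than $2a$. Following Erd\H{o}s \cite{Er}, for each such prime we delete one term of maximal valuation. The product of the remaining terms divides $(T-1)!$. Hence $n^{T-\pi(2a)}\le T^T$. Since $\pi(2a)=O(T/\log T)$, we get $\log n\le\log T+O(1)$.

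\emph{Step 3: a contradiction.}
By the prime number theorem, an interval of positive numbers of size $O(a)$ and length at least $\varepsilon a/2$ contains a prime. If $n+T\ge(2+\varepsilon/2)a$, we apply this to $(\max(n,2a),\,n+T]$. We find a prime $p\ge2a$ in the list \eqref{eq:run1}.

Otherwise $a-b>\varepsilon a/2-2$, by Step 1. The interval
$$[\max(2a,2n+2b),\ 2n+2a-2]$$
then has length at least $\varepsilon a-6$, and we find a prime $p\ge2a$ in the list \eqref{eq:run2}. Both cases contradict Corollary \ref{cor:runs}.

Thus $n=1$, and $\widetilde M<M$ by \eqref{eq:div}. Write $a/b=A/B$ in lowest terms, so that $A$ is the left-hand side of \eqref{eq:gcd}. Then $F_1=1-\frac{A+B}Ax$ and $D=A$. So \eqref{eq:gcd} follows from Proposition \ref{prop:denominator}.

For a given $A$, there are fewer than $A$ choices of $B$, and at most $2X/A$ choices of the greatest common divisor. Summing over $A\le X^{o(1)}$ gives the bound on the number of pairs. If $2M-1$ is prime, then $A=2M-1$, which violates \eqref{eq:gcd} for large $M$.
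\end{proof}

\subsection{The remaining cases}
Our results leave two ranges open. The first is $11\le M\le M_0$; we have not computed $M_0$. The second is $n=1$ with \eqref{eq:gcd}. There the Conjecture asserts that no Jacobi polynomial $F_{n'}$ with $n'>1$ vanishes at the mean $a/(a+b)$ of its weight. The first pair with $n=1$ that our arguments do not exclude is $(M,\widetilde M)=(11,4)$. In this case $F_1=1-\frac43x$, and \eqref{eq:crit} holds for $p=3$ and $j=3$, because $2a+6=27$.

\end{document}
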